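\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\hh}{\hat{h}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}

\title[Canonical heights of totally $p$-adic points]{Canonical heights of totally $p$-adic points on abelian varieties and polarized dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety over $\QQ$. We show that the limit infimum of the N\'eron--Tate height on the totally $p$-adic points of $A$ has exact order $(\log p)/p$ as $p\to\infty$. More generally, we extend the lower and the upper bound of Bombieri and Zannier to all polarized dynamical systems on smooth projective varieties over number fields, for all finite sets of places outside a fixed finite set.
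\end{abstract}

\maketitle

Let $K$ be a number field and $X$ a smooth, geometrically connected projective variety over $K$ of dimension $d\ge1$. Let $L$ be an ample, globally generated line bundle on $X$, and let $f:X\to X$ be a morphism with $f^*L\simeq L^{a}$, $a\ge2$. We write $\hh$ for the canonical height of $(X,f,L)$ and put $\delta=(L^d)$. For a place $v$ of $K$, let $|\cdot|_v$ extend the usual absolute value of $\QQ_v$, and put $\nu_v=[K_v:\QQ_v]/[K:\QQ]$.

Let $S$ be a set of finite places. For each $v\in S$ we fix a finite Galois extension $E_v$ of $K_v$, with uniformizer $\pi_v$ and residue field of order $q_v$. A point $x\in X(\overline K)$ is \emph{totally $S$-adic} if, for every $v\in S$, every $K$-embedding $K(x)\to\overline K_v$ has image in $E_v$. We set
\[
w_v=\nu_v\log|\pi_v|_v^{-1},\qquad \sigma=\sum_{v\in S}\frac{w_v}{q_v+1},\qquad
\ell_S=\liminf_{x\text{ totally $S$-adic}}\hh(x),
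\]
where the limit infimum is taken along the complements of finite sets. The problem is to find the size of $\ell_S$. The following is known.
\begin{enumerate}
\item For the Weil height and $K=\QQ$, Bombieri and Zannier \cite{BZ} proved $\ell_S\ge\sigma/2$. For finite $S$ and $E_p=\QQ_p$ they also proved $\ell_S\le\sum_{p\in S}\log p/(p-1)$. Both bounds have been refined and extended (\cite{Fi}, \cite{FP}, \cite{CF}).
\item For rational maps of $\PP^1$, the positivity of $\ell_S$ is studied in \cite{BH}, \cite{FM} and \cite{Po}. For elliptic curves, Baker and Petsche \cite{BP} gave explicit lower bounds.
\item For abelian varieties of higher dimension, the first lower bounds at places of good reduction were obtained by Kala \cite{Ka}.
\end{enumerate}
As far as we know, the order of magnitude of $\ell_S$ had not been determined even for abelian surfaces. We determine it in every dimension.

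\begin{theorem}\label{main}
There is a finite set $\Sigma$ of places of $K$, depending only on $(X,f,L)$, such that
\[
\tfrac12\,\sigma\ \le\ \ell_S\ \le\ 15(d+\delta)\,\sigma
\]
for every non-empty finite set $S$ of finite places outside $\Sigma$ and every choice of the fields $E_v$. In particular, let $A$ be an abelian variety of dimension $g\ge1$ over $\QQ$ with a symmetric ample line bundle $M$, and let $\QQ^{tp}$ be the field of totally $p$-adic numbers. Then
\[
\frac14\,\frac{\log p}{p+1}\ \le\ \liminf_{x\in A(\QQ^{tp})}\hh_M(x)\ \le\ 8\bigl(g+2^g(M^g)\bigr)\frac{\log p}{p+1}.
\]
Here the first inequality holds for every prime of good reduction, and the second for all but finitely many primes.
\end{theorem}

Thus the constant $1/2$ of Bombieri and Zannier is valid whatever the dimension or the height of the system. Some places must be excluded, because the polynomial $(z^p-z)/p$ has infinitely many totally $p$-adic preperiodic points (cf.\ \cite{Po}). The example $L=\mathcal O(\delta)$ on $\PP^1$ shows that the upper constant must grow linearly with $\delta$. We do not determine the best constants.

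The lower bound uses a $p$-adic interpolation determinant, as in the work of Heath-Brown \cite{HB}, Salberger \cite{Sa} and Chen \cite{Ch} on counting rational points. For the upper bound, we perturb split polynomials as in \cite{BZ}, and we use the compactness of a $p$-adic Jacobian as in \cite{MB} and \cite{Ru}. However, no fixed curve in $X$ will do in general, since the height on it may be bounded away from $0$ outside a finite set. The main step is therefore the construction of a curve of height $O(\sigma)$ which contains many $v$-adic discs and has irreducible reduction at every $v\in S$ (Lemma~\ref{curve}).

\bigskip
We recall the facts on canonical metrics that we need (\cite[\S\S1--2]{Zh}). For each place $v$, the bundle $L$ carries a semipositive metric $\|\cdot\|_v$ for which the isomorphism $f^*L\simeq L^a$ is an isometry. These metrics define $\hh$, and $\hh\ge0$. For a section $s$ of $L^N$ on a subvariety $Y$, we write $\|s\|_v$ for its supremum on $Y(\overline K_v)$. If $s\ne0$ is defined over $K$, we put $h(s)=\sum_v\nu_v\log\|s\|_v$.

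For a non-zero effective $k$-cycle $Y$ we put $\hh(Y)=(\overline L^{k+1}\cdot Y)/([K:\QQ]\deg Y)$. Then $\hh(X)=0$, and for $k=0$ this is the average height of the geometric points of $Y$. The induction formula for heights (\cite{Zh}, \cite{CT}) and the positivity of the curvature measures give
\begin{equation}\label{bezout}
\hh(\dv s)\le\hh(Y)+h(s)/N
\end{equation}
for every non-zero section $s$ of $L^N$ on an integral subvariety $Y$ of positive dimension.

We call a finite place $v$ \emph{good} if $\|\cdot\|_v$ is induced by an ample, globally generated line bundle $\LL$ on a normal, flat, projective model $\XX$ of $X_{K_v}$. The sections of $L^N$ of norm at most $1$ are then the elements of $H^0(\XX,\LL^N)$. Almost all places are good. For $(A,[2],M^2)$, with $M$ rigidified at the origin, every place of good reduction is good.

The first lemma is a form of arithmetic ampleness; compare the explicit bases in \cite{Lo}.

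\begin{lemma}\label{small}
Let $\epsilon>0$. There are numbers $c_v\ge0$, almost all zero, with $\sum_v\nu_vc_v\le\epsilon$, such that for all large $N$ the space $H^0(X,L^N)$ is spanned by sections $s$ with $\log\|s\|_v\le Nc_v$ for all $v$.
\end{lemma}

\begin{proof}
Let $x_0,\dots,x_r$ generate $L$, and put $C_v=\log^+\max_i\|x_i\|_v$. The sections $y_i=(f^j)^*x_i$ of $L^{a^j}$ have no common zero and satisfy $\log\|y_i\|_v\le C_v$. Hence $\bigoplus_NH^0(X,L^N)$ is generated over $K[y_0,\dots,y_r]$ by finitely many homogeneous elements $b$. Put $C'_v=\log^+\max_b\|b\|_v$. A product $b\,y^\alpha$ of degree $N\ge N_0$ satisfies
\[
\log\|b\,y^\alpha\|_v\le N(C_v/a^j+C'_v/N_0).
\]
It remains to take $j$ large, and then $N_0$ large.
\end{proof}

\begin{lemma}\label{det}
Let $v\in S$ be good, let $Z\subseteq X$ be an integral subvariety of dimension $k\ge1$, and put $R=\dim H^0(Z,L^N)$. Let $s_1,\dots,s_R\in H^0(X_{K_v},L^N)$ have norm at most $1$. Let $y_1,\dots,y_R\in Z(\overline K_v)$, and suppose that $\theta R$ of these points lie in $Z(E_v)$. Then
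\[
-\log\|\det(s_i(y_j))\|_v\ \ge\ \Bigl(\frac{k}{k+1}\,\theta^{1+1/k}-o(1)\Bigr)\frac{RN}{q_v+1}\log|\pi_v|_v^{-1}
\]
as $N\to\infty$, uniformly in the $s_i$, the $y_j$ and $\theta$.
\end{lemma}

\begin{proof}
Write $q=q_v$ and $\pi=\pi_v$. Let $O$ be the ring of integers of $E_v$ and $\FF$ its residue field. Let $\mathcal Z$ be the closure of $Z_{E_v}$ in $\XX\otimes O$, and let $x_0,\dots,x_r$ generate $\LL$. Then $\Lambda=\bigoplus_{N\ge0}H^0(\mathcal Z,\LL^N)$ is a finite graded $O[x_0,\dots,x_r]$-module, and $\Lambda_N$ is free over $O$ of rank $R=\deg(Z)N^k/k!+O(N^{k-1})$.

Let $I$ be the ideal generated by the forms $x_i^qx_j-x_ix_j^q$. An element of $(I^t\Lambda)_N$ has norm at most $|\pi|_v^t$ at every point of $Z(E_v)$. The forms have finitely many common zeros in $\PP^r(\overline\FF)$. So there are $\overline\FF$-linear combinations $G_1,\dots,G_k$ of them, and a linear form $x$, with no common zero on $\mathcal Z_{\overline\FF}$. Then $\Lambda\otimes\overline\FF$ is finite over the weighted polynomial ring $\overline\FF[x,G_1,\dots,G_k]$. Comparing Hilbert functions, we see that its rank is $\deg(Z)(q+1)^k$. It contains a graded free submodule of that rank. Counting in this submodule the monomials of degree at least $t$ in the $G_i$, we find that the image of $(I^t\Lambda)_N$ in $\Lambda_N\otimes\FF$ has codimension at most
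\[
R\,\bigl((q+1)t/N\bigr)^k+O(N^{k-1}),
\]
uniformly in $t\ge0$.

Choose a basis of $\Lambda_N\otimes\FF$ adapted to these images. It lifts to a basis $e_1,\dots,e_R$ of $\Lambda_N$ with $e_i\in I^{t_i}\Lambda$ and $t_1\le\dots\le t_R$. The estimate for $t=t_i+1$ gives
\[
t_i\ge\bigl((i/R)^{1/k}-o(1)\bigr)\frac N{q+1}.
\]
Every term in the expansion of $\det(e_i(y_j))$ has norm at most $|\pi|_v^{t_1+\dots+t_{\theta R}}$. The restrictions of the $s_i$ are $O$-linear combinations of the $e_i$, so the lemma follows by summing over $i\le\theta R$.
\end{proof}

In the next four lemmas we assume that $S$ is finite and that $E_v=K_v$.

\begin{lemma}\label{approx}
Let $Y\subseteq X$ be an integral subvariety, and let $\epsilon$, $c$ and $\lambda_v$ $(v\in S)$ be positive numbers. The following holds for all large $N$. Given sections $s_v\in H^0(Y_{K_v},L^N)$ of norm at most $1$ for $v\in S$, and a hypersurface of degree at most $N^c$ in $H^0(Y,L^N)$, there is a non-zero $s\in H^0(Y,L^N)$ outside this hypersurface with
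\[
\|s-s_v\|_v\le|\pi_v|_v^{\lambda_vN}\quad(v\in S),\qquad h(s)\le N\Bigl(\sum_{v\in S}\lambda_vw_v+\epsilon\Bigr).
\]
\end{lemma}

\begin{proof}
For large $N$, restriction from $X$ to $Y$ is surjective. By Lemma~\ref{small}, there is a basis $(e_i)$ of $H^0(Y,L^N)$ with $\log\|e_i\|_v\le Nc_v$, where $\sum\nu_vc_v\le\epsilon/2$. For $v\in S$, write $s_v=\sum_ib_{i,v}e_i$, and let $k_v$ be the least integer with $|\pi_v|_v^{k_v}e^{Nc_v}\le|\pi_v|_v^{\lambda_vN}$. Choose $b_i\in K$, integral outside $S$, with $|b_i-b_{i,v}|_v\le|\pi_v|_v^{k_v}$ for $v\in S$.

We may change the $b_i$ by elements of the ideal $\prod_{v\in S}\mathfrak p_v^{k_v}$. By Minkowski's theorem, this ideal contains an element $\alpha\ne0$ all of whose archimedean absolute values are $O(T)$, where $\log T=\sum_{v\in S}k_vw_v$. Reducing modulo $\alpha O_K$, we arrange that the same bound holds for the $b_i$. Adding multiples $j_i\alpha$ with integers $0\le j_i\le N^c+1$, we arrange that $s=\sum b_ie_i$ is non-zero and lies outside the hypersurface.

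The first assertion now holds, and it implies $\|s\|_v\le1$ for $v\in S$. Therefore
\[
h(s)\le N\sum_{v\notin S}\nu_vc_v+\log T+O(\log N)\le N\Bigl(\sum_{v\in S}\lambda_vw_v+\frac\epsilon2\Bigr)+O(\log N).\qedhere
\]
\end{proof}

We now specify $\Sigma$. Choose $x_0,\dots,x_d\in H^0(X,L)$ without common zero. They define a finite morphism $\rho:X\to\PP^d$. By spreading out and the Lang--Weil estimate, there is a finite set $\Sigma$ such that every finite place $v\notin\Sigma$ has the following properties.
\begin{enumerate}
\item[(G.1)] $X_{K_v}$ has a smooth projective model $\XX$ with geometrically integral fibers, $\rho$ extends to a finite morphism $\XX\to\PP^d$, and $\LL=\rho^*\mathcal O(1)$ induces the metric $\|\cdot\|_v$.
\item[(G.2)] For every finite extension $\FF_q$ of the residue field we have $q\ge14$, and the set $\Xi$ of points of $\XX(\FF_q)$ at which $x_0\neq0$ and $\rho$ is \'etale has more than $q^d/2$ elements.
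\end{enumerate}
Such a place is good, and both properties are preserved by finite extension of $K$.

Until the end of Lemma~\ref{zeros}, we fix a finite place $v\notin\Sigma$ and drop it from the notation. Thus $E=K_v$ has ring of integers $O$, uniformizer $\pi$ and residue field $\FF$ of order $q$. We write $\DD$ for the closed unit disc in $\overline E$, and $O\langle y\rangle$ for the ring of power series over $O$ whose coefficients tend to $0$.

Choose representatives $\omega_0=0,\omega_1,\dots,\omega_{q-1}\in O$ of $\FF$. For an integer $\lambda=\sum\lambda_iq^i\ge0$ written in base $q$, put $a_\lambda=\sum\omega_{\lambda_i}\pi^i$. Then $a_\lambda\equiv a_{\lambda'}\pmod{\pi^i}$ if and only if $\lambda\equiv\lambda'\pmod{q^i}$. We set
\[
P_l(T)=\prod_{\lambda=0}^{l-1}(T-a_\lambda).
\]

\begin{lemma}\label{split}
For $l\ge1$ there are $l$ series $\psi\in O\langle y\rangle$, injective on $\DD$ and with pairwise disjoint images, such that $P_l(\psi(y))=\pi^{2l}y$.
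\end{lemma}

We call them the \emph{branches} of $P_l$.

\begin{proof}
Let $j=\lceil\log_ql\rceil$. The roots of $P_l$ are distinct modulo $\pi^j$. Hence, for $0\le\lambda<l$, we have $P_l(a_\lambda+\pi^jy)=\pi^{\beta}Q(y)$, where $Q\in yO[y]$ is congruent modulo $\pi$ to a unit times $y$, and
\[
\beta=j+\sum_{\lambda'\ne\lambda}\operatorname{ord}_\pi(a_\lambda-a_{\lambda'})\le j+\sum_{i\ge1}\frac{l-1}{q^i}\le2l.
\]
The polynomial $Q$ has an inverse $Q^{-1}\in O\langle y\rangle$ under composition. Take $\psi(y)=a_\lambda+\pi^jQ^{-1}(\pi^{2l-\beta}y)$.
\end{proof}

Consider the sections
\[
u_0=x_0^q,\qquad u_i=x_i^q-x_ix_0^{q-1}\quad(1\le i\le d)
\]
of $\LL^q$, and put $z_i=u_i/u_0$. The $u_i$ define a finite morphism $\XX\to\PP^d$. It is \'etale at each $\xi\in\Xi$ and sends $\xi$ to the origin. So the completed local ring of $\XX$ at $\xi$ is $O[[z_1,\dots,z_d]]$.

We say that a smooth, geometrically connected curve $Y\subseteq X_E$ is \emph{well placed} if it satisfies the following conditions.
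\begin{enumerate}
\item[(W.1)] The closure $\YY$ of $Y$ in $\XX$ has irreducible special fiber, and $u_d$ has only finitely many zeros on this fiber.
\item[(W.2)] The set of points of $Y(\overline E)$ which reduce into $\Xi$ and satisfy $|z_d|\le|\pi|^4$ is the disjoint union of the images of $E$-analytic maps $\iota_1,\dots,\iota_b:\DD\to Y$, where
\[
z_d(\iota_j(t))=\pi^4t,\qquad b=\frac{\#\Xi}{\delta q^{d-1}}\deg Y.
\]
\end{enumerate}
The special fiber in (W.1) need not be reduced or geometrically irreducible.

\begin{lemma}\label{curve}
There are an integer $N_v\ge1$ and sections $s_{i,N}\in H^0(\XX,\LL^N)$, for $1\le i<d$ and all positive multiples $N$ of $N_v$, with the following property. Let $N_1,\dots,N_{d-1}$ be positive multiples of $N_v$, and let $s_i\in H^0(X_E,L^{N_i})$ satisfy
\[
\|s_i-s_{i,N_i}\|\le|\pi|^{6N_i/q}.
\]
If the subscheme $Y=\{s_1=\dots=s_{d-1}=0\}$ is a smooth, geometrically connected curve, then it is well placed.
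\end{lemma}

\begin{proof}
For $d=1$ we have $Y=X_E$ and the assertion is clear, so let $d\ge2$.

We first choose the special fiber. For $\alpha\in\overline\FF^{d-1}$, let $\Gamma_\alpha\subset\XX_{\overline\FF}$ be defined by $u_i=\alpha_iu_d$ $(1\le i<d)$. It has pure dimension $1$, and $u_d$ has finitely many zeros on it. Away from these zeros, $\Gamma_\alpha$ is a fiber of the map $(u_1/u_d,\dots,u_{d-1}/u_d)$. Let $\mathcal K=\FF(z_1/z_d,\dots,z_{d-1}/z_d)$. Expansion at a point of $\Xi$ embeds the function field of $\XX_\FF$ in $\mathcal K((z_d))$, so $\mathcal K$ is algebraically closed in this function field. Hence the generic fiber of the map is geometrically irreducible, and $\Gamma_\alpha$ is irreducible for all $\alpha$ in a dense open set.

Take distinct primes $p_1,\dots,p_{d-1}$. There are infinitely many elements of $\overline\FF$ whose degree over $\FF$ is a power of $p_i$. So we can choose $\alpha$ in the open set such that the degrees $r_i=[\FF(\alpha_i):\FF]$ are pairwise coprime. Let $\Phi_i(U,W)$ be a binary form of degree $r_i$ over $O$, monic in $U$, such that $\Phi_i(U,1)$ reduces to the minimal polynomial of $\alpha_i$. The Galois group of $\FF$ acts transitively on the tuples of conjugates of the $\alpha_i$. Consequently
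\[
\Gamma=\{\Phi_1(u_1,u_d)=\dots=\Phi_{d-1}(u_{d-1},u_d)=0\}\subset\XX_\FF
\]
is the union of the conjugates of $\Gamma_\alpha$, and it is irreducible over $\FF$.

Next we define the sections. Fix a power $n$ of $q$ with $n>2\max r_i$, and put $N_v=qnr_1\cdots r_{d-1}$. Given $i$ and $N$, write $r=r_i$ and $D=N/q=nrl$. Put $\beta=(3n+2)r$ and
\begin{align*}
F&=\pi^nP_n(z_i/\pi),\\
G&=\Phi_i(F,z_d^n)-F^r+\pi^{3nr}P_r(F/\pi^{3n}),\\
H&=\pi^{\beta l}P_l(G/\pi^\beta).
\end{align*}
These are polynomials in $O[z_i,z_d]$, and $H$ has degree $D$. Modulo $\pi$ we have $F\equiv z_i^n$, $G\equiv\Phi_i(z_i,z_d)^n$ and $H\equiv\Phi_i(z_i,z_d)^{nl}$. We set $s_{i,N}=u_0^DH$. The sections $s_i$ are integral and congruent to $s_{i,N_i}$ modulo $\pi$. So the special fiber of $\YY$ is supported on $\Gamma$, which proves (W.1).

To prove (W.2), put $z_d=\pi^4t$ and make three substitutions. First put $z_i=\pi\psi(y')$, where $\psi$ is a branch of $P_n$. Then $F=\pi^{3n}y'$ and
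\[
G=\pi^{3nr}\bigl(P_r(y')+\pi^nQ(y',t)\bigr),\qquad Q\in O[y',t].
\]
Secondly put $y'=\psi'(y'')$, where $\psi'$ is a branch of $P_r$. Then
\[
G=\pi^\beta y''',\qquad y'''=y''+\pi^{n-2r}Q(\psi'(y''),t).
\]
Since $n>2r$, we can solve for $y''$ in $O\langle y''',t\rangle$, and for each $t\in\DD$ this gives a bijection of $\DD$. Thirdly put $y'''=\psi''(y_i)$, where $\psi''$ is a branch of $P_l$. Altogether we obtain $nrl=D$ series $z_i=\Psi_i(y_i,t)\in\pi O\langle y_i,t\rangle$ with
\[
H(\Psi_i(y_i,t),\pi^4t)=\pi^{(\beta+2)l}y_i,\qquad(\beta+2)l\le5D.
\]
For each fixed $t\in\DD$, their images are pairwise disjoint.

Write $D_i=N_i/q$, and let $H_i$ be the polynomial $H$ for $i$ and $N_i$. Choose $\xi\in\Xi$, and choose one series $\Psi_i$ for each $i<d$. At $\xi$ we have $s_i/x_0^{N_i}\in H_i+\pi^{6D_i}O[[z_1,\dots,z_d]]$. After our substitutions, the equations of $Y$ therefore take the form
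\[
y_i+\pi Q_i(y_1,\dots,y_{d-1},t)=0\quad(1\le i<d),\qquad Q_i\in O\langle y_1,\dots,y_{d-1},t\rangle.
\]
By the contraction principle they have a solution with $y_i\in\pi O\langle t\rangle$. This gives $\prod D_i$ disjoint discs in $Y$ which reduce to $\xi$ and on which $z_d=\pi^4t$.

There are no other points above $\xi$ with $|z_d|\le|\pi|^4$. Indeed, $s_i/x_0^{N_i}\equiv z_i^{D_i}$ modulo $(\pi,z_d)$. So the quotient of $O[[z_1,\dots,z_d]]$ by the equations of $Y$ is generated by $\prod D_i$ elements as an $O[[z_d]]$-module, and each value of $z_d$ is taken at most $\prod D_i$ times. The total number of discs is $\#\Xi\cdot\prod D_i$, and $\deg Y=\delta q^{d-1}\prod D_i$. This proves (W.2).
\end{proof}

\begin{lemma}\label{zeros}
Let $Y\subseteq X_E$ be well placed, and let $m_0$ be a sufficiently divisible positive integer. Put $N=k!+m_0$. For every large $k$ there is $s_0\in H^0(Y,L^N)$ with $\|s_0\|\le1$ and the following property. If $s\in H^0(Y,L^N)$ and $\|s-s_0\|\le|\pi|^{14\delta N/q}$, then $s$ has $N\deg Y$ distinct zeros, all in $Y(E)$.
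\end{lemma}

\begin{proof}
Put $m=k!$ and $M=m\deg(Y)/b$, which is an integer for large $k$. By (W.2) and (G.2), the ratio $M/m$ is a constant smaller than $2\delta/q$.

For $c\in O$, the divisor of $u_d-\pi^5cu_0$ on $\YY$ is finite over $O$, by (W.1). It is therefore a disjoint union of local schemes. Let $\mathcal D_c$ be the union of those which meet $\Xi$. This is an effective Cartier divisor with equation $z_d-\pi^5c$ at the points of $\Xi$, and its generic fiber is $D_c=\sum_j[\iota_j(\pi c)]$. The line bundle
\[
\mathcal N_m=\LL^m\Bigl(-\sum_{\lambda<M}\mathcal D_{a_\lambda}\Bigr)
\]
on $\YY$ has degree $0$ on $Y$. Let $\gamma_m$ be its class in the profinite group $\Pic^0(Y)$, the group of $E$-points of the Jacobian.

We have $\gamma_m\to0$ as $k\to\infty$. To see this, let $\mathcal H\subseteq\Pic^0(Y)$ be an open subgroup. For some $i$, the class of $D_c$ modulo $\mathcal H$ depends only on $c$ modulo $\pi^i$. The sequence $a_\lambda$ has period $q^i$ modulo $\pi^i$. Hence $\gamma_{jbq^i}\equiv j\gamma_{bq^i}\pmod{\mathcal H}$ for all $j\ge1$, and so $\gamma_m\in\mathcal H$ for large $k$.

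Next we construct a reduced divisor $B\in|L^{m_0}|$ supported in the compact open set $U=\iota_1(O^\times)\subset Y(E)$. If the genus $g$ of $Y$ is $0$, any $m_0\deg Y$ distinct points of $U$ will do. Otherwise the sum map $Y^g\to\Pic^g_Y$ is generically \'etale. So some open set $\Omega\subset U^g$, contained in a product of $g$ disjoint subsets of $U$, is mapped homeomorphically onto a coset $\kappa+\mathcal H$, where $\mathcal H\subseteq\Pic^0(Y)$ is an open subgroup. Let $m_0=gj$, where $j\ge3$ is divisible by the index of $\mathcal H$, and put $\mu=j\deg Y$. Then
\[
m_0[L]-\mu\kappa=j\bigl(g[L]-\deg(Y)\kappa\bigr)\in\mathcal H.
\]
Thus the set of elements of $\Omega^\mu$ with sum $m_0[L]$ is homeomorphic to a fiber of the sum map $\mathcal H^\mu\to\mathcal H$. As $\mu\ge3$, its projection to any two factors is open. So the elements in which two of the $g\mu$ points coincide form a nowhere dense subset. Any other element gives $B$.

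Since $\gamma_m\to0$, we can move the first $g$ points of $B$ inside $\Omega$ to obtain divisors $B_m$ of class $m_0[L]+\gamma_m$, supported in $U$ and converging to $B$. (If $g=0$, take $B_m=B$.) Let $\eta$ be a section of $\mathcal N_m\otimes\LL^{m_0}$ on $Y$ with divisor $B_m$.

We estimate the norm of $\eta$ on a fixed regular model $\YY'\to\YY$. There $\dv\eta=\overline B_m+V$, with $V$ vertical. Because the special fiber of $\YY$ is irreducible, $\mathcal N_m$ has degree $0$ on every component $C$ of the special fiber of $\YY'$. So
\[
(V\cdot C)=m_0(\LL\cdot C)-(\overline B_m\cdot C)
\]
takes only finitely many values as $k$ varies. The intersection form on the components is negative semidefinite, and its kernel consists of the rational multiples of the whole fiber $\dv\pi$ (\cite[Theorem~9.1.23]{Li}). After multiplying $\eta$ by a power of $\pi$, we may therefore assume that $0\le V\le c_1\dv\pi$, where $c_1$ does not depend on $k$. Then $\|\eta\|\le1$ for the model metric. Moreover, $\iota_j(0)$ lies outside the compact set $U$, so its closure meets $\overline B_m$ with bounded multiplicity. Hence $\|\eta(\iota_j(0))\|\ge c_2>0$ for all $j$, with $c_2$ independent of $k$.

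Let $s_0$ be the product of $\eta$ and the canonical section of $\sum_{\lambda<M}\mathcal D_{a_\lambda}$. Then $s_0\in H^0(Y,L^N)$ and $\|s_0\|\le1$. By Weierstrass preparation,
\[
(s_0/x_0^N)(\iota_j(t))=\pi^{5M}P_M(t/\pi)\,Q_j(t)\,e_j(t).
\]
Here $e_j$ is an invertible analytic function on $\DD$, $Q_j=1$ for $j>1$, and $Q_1$ is the monic polynomial whose roots correspond to $B_m$. These roots are units, so $|Q_j(0)|=1$. The constant $|e_j|$ thus equals $\|\eta(\iota_j(0))\|$ and is at least $c_2$.

For a branch $\psi$ of $P_M$, the substitution $t=\pi\psi(y)$ turns this expression into $\pi^{7M}y$ times an invertible function of absolute value at least $c_2$. The roots of $Q_1$ converge to distinct limits, so for large $k$ they are the centers of disjoint discs of a fixed radius $|\pi|^i<1$. On each of these, $|\pi^{5M}P_M(t/\pi)|=|\pi|^{4M}$.

We have found $Mb+m_0\deg Y=N\deg Y$ disjoint discs defined over $E$. On each of them $s_0$ has exactly one zero, which is simple, and has supremum at least $c_3|\pi|^{7M}$, where $c_3>0$ does not depend on $k$. For large $k$ this exceeds $|\pi|^{14\delta N/q}$. By Weierstrass preparation again, $s$ has exactly one zero in each disc, and this zero is $E$-rational. For reasons of degree there are no others.
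\end{proof}

\bigskip
We deduce Theorem~\ref{main} from a more precise statement. Its first part requires only a positive proportion of the conjugates to lie in $E_v$. For $x\in X(\overline K)$, let $\theta_v(x)$ be the proportion of the $K$-embeddings $K(x)\to\overline K_v$ which have image in $E_v$. The fields $E_v$ are again arbitrary.

\begin{theorem}\label{precise}
\begin{enumerate}
\item[(A)] Let $S$ be any set of good places, and let $\theta_v\in[0,1]$ for $v\in S$. Let $Z\subseteq X$ be an integral subvariety of dimension $k\ge1$. Suppose that the points $x\in Z(\overline K)$ with $\hh(x)\le h_0$ and $\theta_v(x)\ge\theta_v$ for all $v\in S$ are Zariski dense in $Z$. Then
\[
h_0\ \ge\ \frac k{k+1}\sum_{v\in S}\theta_v^{1+1/k}\,\frac{w_v}{q_v+1}.
\]
\item[(B)] Let $S$ be a non-empty finite set of finite places outside $\Sigma$. Then the totally $S$-adic points $x$ with $\hh(x)\le15(d+\delta)\sigma$ are Zariski dense in $X$.
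\end{enumerate}
\end{theorem}

The Zariski closure of an infinite set of points has a component of dimension $k\ge1$. So (A) with $\theta_v=1$ gives $\ell_S\ge\sigma/2$ for every set $S$ of good places, and (B) gives the upper bound in Theorem~\ref{main}. The assertion on abelian varieties is the case $L=M^2$, where $\hh=2\hh_M$.

\begin{proof}
For (A) we may assume that $S$ is finite. Let $\epsilon>0$, let $N$ be large, and put $R=\dim H^0(Z,L^N)$. Among the sections of Lemma~\ref{small}, choose $s_1,\dots,s_R$ which restrict to a basis of $H^0(Z,L^N)$. The given set of points is Galois stable and Zariski dense. Hence it contains points $y_1,\dots,y_R$ such that
\[
\Delta=\det(s_i(y_j))\in\bigotimes_jy_j^*L^N
\]
is non-zero. Let $K'$ be a finite extension of $K$ over which they are defined. By the definition of the height,
\[
RNh_0\ \ge\ N\sum_j\hh(y_j)=-\sum_{v'}\nu_{v'}\log\|\Delta\|_{v'},
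\]
where $v'$ runs over the places of $K'$.

If $v'$ lies above $v\notin S$, then $\log\|\Delta\|_{v'}\le RNc_v$, with an additional term $\log R!=o(RN)$ when $v$ is archimedean. If $v'$ lies above $v\in S$, let $\theta_{v'}R$ be the number of the $y_j$ which become $E_v$-rational at $v'$. Multiplying the $s_i$ by a power of a uniformizer of $K_v$ and applying Lemma~\ref{det}, we get
\[
-\frac{\log\|\Delta\|_{v'}}{RN}\ \ge\ \frac k{k+1}\,\theta_{v'}^{1+1/k}\,\frac{\log|\pi_v|_v^{-1}}{q_v+1}-c_v-o(1).
\]
The average of $\theta_{v'}$ over $v'\mid v$, with weights $\nu_{v'}/\nu_v$, is $R^{-1}\sum_j\theta_v(y_j)\ge\theta_v$. By convexity, the average of $\theta_{v'}^{1+1/k}$ is at least $\theta_v^{1+1/k}$. We sum over all places, let $N\to\infty$, and then let $\epsilon\to0$. This proves (A).

We turn to (B).

\begin{claim}
It suffices to treat the case where $E_v=K_v$ for all $v\in S$.
\end{claim}

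Let $j$ be a common multiple of the degrees $[E_v:K_v]$. For $v\in S$, choose a monic separable polynomial of degree $j$ over $K_v$ each of whose irreducible factors defines $E_v$. Approximate these simultaneously by a polynomial over $K$, and let $K'$ be generated by one of its roots. By Krasner's lemma, every completion of $K'$ above $v$ is isomorphic to $E_v$. Let $S'$ be the set of places of $K'$ above $S$, each with its own completion as the prescribed local field. Then $S'$ has the same $\sigma$, its places satisfy (G.1) and (G.2), and totally $S'$-adic points are totally $S$-adic. The claim follows.

\medskip
Let $W\subsetneq X$ be a closed subset, let $\epsilon>0$, and put $\tau=\sum_{v\in S}w_v/q_v$. Since $q_v\ge14$, we have $14\tau\le15\sigma$. Starting from $Y_0=X$, we construct smooth, geometrically connected varieties $Y_i=Y_{i-1}\cap\dv s_i$, for $1\le i<d$, with $\dim(W\cap Y_i)<d-i$.

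Suppose that $Y_{i-1}$ is given and $N$ is large. The sections of $L^N$ on $X$ which do not cut out a smooth divisor on $Y_{i-1}$ lie in a hypersurface, defined by the dual variety of $Y_{i-1}$. Its degree is the top Chern number of the bundle of $1$-jets of $L^N$ on $Y_{i-1}$, which is a polynomial in $N$. (This is the argument of the arithmetic Bertini theorem in \cite{Mo}.) The sections which vanish on a component of $W\cap Y_{i-1}$ lie in a bounded number of hyperplanes.

Take $N=N_i$ large and divisible by $N_v$ for all $v\in S$. Apply Lemma~\ref{approx} on $X$, with $\lambda_v=6/q_v$, to the union of these hypersurfaces and to the sections $s_{i,N_i}$ given by Lemma~\ref{curve} at each $v\in S$. This yields $s_i$ with $h(s_i)\le N_i(6\tau+\epsilon)$. The variety $Y_i$ is geometrically connected, being an ample divisor in a variety of dimension at least $2$.

By Lemma~\ref{curve}, the curve $Y=Y_{d-1}$ is well placed at every $v\in S$. The set $W\cap Y$ is finite, and \eqref{bezout} gives
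\[
\hh(Y)\le(d-1)(6\tau+\epsilon).
\]

Choose $m_0$ so that Lemma~\ref{zeros} applies at every $v\in S$, and let $N=k!+m_0$ be large. Apply Lemma~\ref{approx} on $Y$, with $\lambda_v=14\delta/q_v$, to the sections given by Lemma~\ref{zeros}. We obtain $s\in H^0(Y,L^N)$ whose $N\deg Y$ zeros are distinct and are $K_v$-rational for every $v\in S$. These zeros are therefore totally $S$-adic. By \eqref{bezout}, their average height is at most
\[
\bigl(6(d-1)+14\delta\bigr)\tau+d\epsilon.
\]
For small $\epsilon$, this number is strictly less than $15(d+\delta)\sigma$. All heights are non-negative, and the number of zeros in $W$ is bounded as $k\to\infty$. Hence, for large $k$, some zero outside $W$ has height at most $15(d+\delta)\sigma$. Since $W$ was arbitrary, this proves (B).
\end{proof}

\end{document}
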